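\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\Pgen}{\mathcal P}
\newcommand{\Lgen}{\mathcal L}
\newcommand{\DG}{\mathcal B}
\newcommand{\Dir}{\mathcal E}
\newcommand{\measures}{\mathcal M_F(\IR^d)}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf One energy estimate: from locally regulated populations\\
to reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etheridge, Kurtz, Letter, Ralph and Tsui showed that a spatial population
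with density-dependent death converges to the solution of a
reaction-diffusion equation when population size, time and interaction
distance are scaled together. We give a short proof. We apply the generator
to a single quadratic functional, the total crowding experienced by the
population. The resulting inequality controls the unbounded death rate, and
an application of Cauchy--Schwarz then lets us replace the shrinking
interaction kernel by a fixed one. No higher moments, transition density
estimates or pointwise continuity estimates are needed. The argument also
removes one of the two original scaling conditions and weakens the other.
\end{abstract}

\tableofcontents

\section{Introduction}

A plant in a meadow competes with the neighbours within a few paces of it,
while the meadow itself changes over far greater distances and over many
generations. On these larger scales one would like to describe the density of
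plants by an equation such as
\begin{equation}\label{eq:pde}
  \partial_t\varphi=\tfrac12\Delta\varphi+\varphi F(\varphi),
\end{equation}
in which competition takes place at a single point. When does a model of
individuals justify this? And how much must we know about the crowding that
each individual experiences in order to prove it?

\citet{EKLRT} study a model in which birth, establishment and death depend on
the convolution of the population with a kernel. They have three main
results: a scaling limit with the kernel held fixed, a description of
ancestral lineages, and a direct, or ``one-step'', passage to~\eqref{eq:pde}
in which the width $\epsilon$ of the kernel vanishes as the population grows.
The last of these, their theorem ``Convergence to a PDE'', is the one that
they single out as difficult, and it is the subject of this paper.

The difficulty is that weak convergence of the population $\eta$ says little
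about the local density $u=\rho_\epsilon*\eta$, and yet one must pass to the
limit in the product $F(u)\eta$, with $F$ an unbounded polynomial. The proof
in Section~7 of \citet{EKLRT}, the only one we know of, bounds moments of $u$
of every order by induction, compares the transition density of the dispersal
walk with the heat kernel, deduces a pointwise continuity estimate for $u$,
and then treats the powers of $u$ in turn. For related systems of
proliferating Brownian particles, \citet{FLO} obtain locally uniform
convergence of $u$ from semigroup estimates in Sobolev spaces, and
\citet{FH} use an auxiliary parabolic equation and estimates on pairs and
triples of particles. The latter work, in which $F$ is linear, reaches
interactions involving a bounded number of neighbours, a regime that we do
not consider.

Here we estimate only $\langle u,\eta\rangle$ and the total mass. The drift of
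$\langle u,\eta\rangle$ contains two useful negative terms. One makes $F(u)$
uniformly integrable against $\eta$. The other is a Dirichlet form, and it
bounds the difference between $u$ and a macroscopic average of $u$ in
$L^1(\eta)$, which is just the norm that the reaction term calls for. These
observations are Lemmas~\ref{lem:energy} and~\ref{lem:replace}, and what
remains is a compactness and uniqueness argument.

The ingredients have a history. Writing the kernel as a convolution square,
and estimating the $L^2$ norm of the population smoothed by one of the
factors, is the method of \citet{Oel85,Oel89}, and this is the earlier work
closest to our argument. The same factorisation appears in \citet{EKLRT}, in
the moment bounds and in the treatment of the porous medium equation.
Exploiting the sign of the competition term to bound its time integral is an
idea used both there and in \citet{FH}. Passing from a small average to a
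large one by means of a Dirichlet form is in the spirit of the two-block
estimate of \citet{GPV}, and our uniqueness proof is the usual application of
the inequality of \citet{Kato}. Our contribution is to show that, through
Lemma~\ref{lem:replace}, the quadratic estimate alone suffices, whatever the
degree of $F$.

\paragraph{Structure of the paper}
Section~\ref{sec:model} states the theorem, Section~\ref{sec:heuristics}
explains the choice of functional, and Section~\ref{sec:proof} contains the
whole proof. The Appendix, on which that proof does not depend, gives short
treatments of the limit with fixed kernels and of the motion of a lineage.

\section{Model and main result}\label{sec:model}

Let $\measures$ be the finite measures on $\IR^d$ with the weak topology, and
write $\langle f,\eta\rangle=\int f\,d\eta$. Functions in $C_b^\infty$ are
bounded together with all their derivatives. Let
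$p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and let $P_t$ denote convolution with
$p_t$, acting on functions or on measures. The interaction kernel is
$\rho_\epsilon=p_{\epsilon^2}$, so that the local density of a population
$\eta$ is
\[
  u=\rho_\epsilon*\eta=P_{\epsilon^2}\eta .
\]
We fix a polynomial $F$ that is bounded above on $[0,\infty)$. The parameters
$\epsilon>0$ and $\theta\ge\max(1,\sup_{m\ge0}F(m))$ depend on $N$.

\begin{definition}[Population process]\label{def:process}
The measure $\eta^N_t$ puts mass $1/N$ at each individual alive at time $t$.
An individual at $x$ gives birth at rate $\theta$, to one offspring whose
location has density $p_{1/\theta}(\cdot-x)$, and dies at rate
$\theta-F(u^N_t(x))$, where $u^N_t=\rho_\epsilon*\eta^N_t$.
\end{definition}

This is the model of \citet{EKLRT} with $r\equiv\gamma\equiv1$ and
$\DG=\Delta/2$, as in their theorem. Its generator is
\begin{multline}\label{eq:generator}
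 \Pgen^N\Phi(\eta)=N\Big\langle
   \theta\int\big(\Phi(\eta+\delta_y/N)-\Phi(\eta)\big)p_{1/\theta}(y-x)\,dy\\
   +\big(\theta-F(u(x))\big)\big(\Phi(\eta-\delta_x/N)-\Phi(\eta)\big),
   \ \eta(dx)\Big\rangle .
\end{multline}
The initial mass will always be bounded. Births are dominated by a Yule
process, so the number of jumps in a bounded time has moments of all orders.
Hence $\Phi(\eta^N_t)-\int_0^t\Pgen^N\Phi(\eta^N_s)\,ds$ is a martingale
whenever $|\Phi|$ is bounded by a polynomial in the total mass. In particular,
for $f\in C_b^\infty$,
\begin{equation}\label{eq:semimart}
 \langle f,\eta^N_t\rangle=\langle f,\eta^N_0\rangle
 +\int_0^t\big\langle \Lgen^\theta f+fF(u^N_s),\eta^N_s\big\rangle ds+M^N_t(f),
\end{equation}
where $M^N(f)$ is a martingale with angle bracket process
\begin{equation}\label{eq:bracket}
 \langle M^N(f)\rangle_t=\frac1N\int_0^t
 \big\langle\theta P_{1/\theta}(f^2)+(\theta-F(u^N_s))f^2,\eta^N_s\big\rangle ds,
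\end{equation}
and
\begin{equation}\label{eq:L}
 \Lgen^\theta f=\theta(P_{1/\theta}f-f)
 =\frac\theta2\int_0^{1/\theta}P_s\Delta f\,ds .
\end{equation}
The last expression shows that
$\|\Lgen^\theta f\|_\infty\le\|\Delta f\|_\infty$, and that
$\Lgen^\theta f\to\frac12\Delta f$ uniformly as $\theta\to\infty$.

\begin{definition}[Weak solutions]\label{def:weak}
A measurable function $\varphi\ge0$ is a weak solution of~\eqref{eq:pde} if
$t\mapsto\varphi_t(x)dx$ is continuous in $\measures$, if
$\varphi F(\varphi)\in L^1([0,T]\times\IR^d)$ for every $T$, and if, for all
$t\geq0$ and $f\in C_b^\infty$,
\begin{equation}\label{eq:weak}
 \int f\varphi_t\,dx=\int f\varphi_0\,dx
 +\int_0^t\!\int\big(\tfrac12\Delta f+fF(\varphi_s)\big)\varphi_s\,dx\,ds .
\end{equation}
\end{definition}

\begin{theorem}[One-step convergence]\label{thm:main}
Suppose that $\theta\to\infty$ and $\epsilon\to0$ as $N\to\infty$, that
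$\langle1,\eta^N_0\rangle$ is uniformly bounded, and that
\begin{equation}\label{eq:hyp}
 \sup_N\frac{\theta}{N\epsilon^d}<\infty,\qquad
 \sup_N\IE\int\big(\rho_\epsilon*\eta^N_0(x)\big)^2dx<\infty .
\end{equation}
Let $\eta^N_0$ converge in distribution in $\measures$ to $\eta_0$. Then,
almost surely, $\eta_0$ has a density $\varphi_0$ and~\eqref{eq:pde} has
exactly one weak solution $\varphi$ started from $\varphi_0$. Both
$(\eta^N_t)_{t\ge0}$ and $(\rho_\epsilon*\eta^N_t(x)dx)_{t\ge0}$ converge in
distribution to $(\varphi_t(x)dx)_{t\ge0}$ in the Skorokhod space
$\mathcal D_{[0,\infty)}(\measures)$.
\end{theorem}

\begin{remark}
In place of~\eqref{eq:hyp}, \citet{EKLRT} assume that
\[
  \frac1{\theta\epsilon^2}+\frac{\theta}{N\epsilon^d}\to0,
\]
and that for every $k$ the moments $\IE[(\rho_\epsilon*\eta^N_0(x))^k]$ stay
bounded, both at each $x$ and after integration over $x$. These conditions
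imply~\eqref{eq:hyp}. Convergence of the initial states is left implicit in
their statement; it is necessary, being equivalent to the conclusion at
$t=0$. Thus Theorem~\ref{thm:main} contains their theorem. Since we do not
require $\theta\epsilon^2\to\infty$, individuals may also compete over
distances shorter than those over which they disperse.
\end{remark}

\section{Heuristics}\label{sec:heuristics}

A smooth solution of~\eqref{eq:pde} satisfies
\[
 \frac{d}{dt}\int\varphi^2dx
 =-\int|\nabla\varphi|^2dx+2\int\varphi^2F(\varphi)\,dx .
\]
As $F$ is bounded above, this one identity controls both the oscillations of
$\varphi$ and the size of the reaction term. To imitate it we need a
substitute for $\int\varphi^2dx$. We take $\langle u,\eta\rangle$, the local
density summed over the individuals that experience it. With
$v=P_{\epsilon^2/2}\eta$ this equals $\int v^2dx$, so dispersal dissipates it.
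Moreover, $v$ lies halfway between $\eta$ and $u$, and so an integral of $u$
against the point measure $\eta$ can be turned into a Lebesgue integral
involving only $v$. Finally, branching contributes an error of order
$\theta\rho_\epsilon(0)/N$ per unit mass to the drift, which accounts for the
first condition in~\eqref{eq:hyp}.

\section{Proof of one-step convergence}\label{sec:proof}

{\em The hypotheses of Theorem~\ref{thm:main} hold throughout this section.
Constants do not depend on $N$, and $K\ge0$ is chosen so that $F\le K-|F|$ on
$[0,\infty)$.}

We first prove the two estimates, then deduce tightness and identify the
limit points, and finish with uniqueness.

\subsection{The energy estimate}

For a population $\eta$, with $u=P_{\epsilon^2}\eta$ and
$v=P_{\epsilon^2/2}\eta$, set
\[
 H(\eta)=\langle u,\eta\rangle,\qquad
 \Dir(\eta)=-\langle\Lgen^\theta u,\eta\rangle,\qquad
 J(\eta)=\big\langle(1+u)|F(u)|,\eta\big\rangle .
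\]
The operator $P_{\epsilon^2/2}$ is symmetric and commutes with
$\Lgen^\theta$. Writing $\widehat v$ for the unitary Fourier transform of $v$,
we therefore have
\begin{equation}\label{eq:fourier}
 H(\eta)=\|v\|_2^2,\qquad
 \Dir(\eta)=-\int v\,\Lgen^\theta v\,dx
 =\int\theta\big(1-e^{-|k|^2/2\theta}\big)|\widehat v(k)|^2dk\ge0 .
\end{equation}

\begin{lemma}\label{lem:energy}
For $T>0$, let
\[
 Z^N_T=\sup_{t\le T}\big(\langle1,\eta^N_t\rangle+H(\eta^N_t)\big)
 +\int_0^T\big(\Dir(\eta^N_t)+J(\eta^N_t)\big)dt .
\]
There is a constant $C_T$ such that, for all $\lambda>0$ and
$f\in C_b^\infty$,
\[
 \IP\{Z^N_T>\lambda\}\le\frac{C_T}\lambda,\qquad
 \IE\Big[\sup_{t\le T}M^N_t(f)^2\Big]\le C_T\|f\|_\infty^2\frac\theta N .
\]
The last bound tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa=\rho_\epsilon(0)/N=(2\pi)^{-d/2}/(N\epsilon^d)$. Since $H$ is
quadratic,
\[
  N\big(H(\eta\pm\delta_x/N)-H(\eta)\big)=\pm2u(x)+\kappa ,
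\]
and substituting in~\eqref{eq:generator} gives
\[
 \Pgen^NH=-2\Dir+2\langle uF(u),\eta\rangle
 +\kappa\langle2\theta-F(u),\eta\rangle .
\]
By~\eqref{eq:hyp} there is a constant $\beta\ge2$ with
$2\theta\kappa\le\beta$, and then $1\le\beta-\kappa\le\beta$. Put
$V=H+\beta\langle1,\eta\rangle$ and $c=2K+1$. Using
$\Pgen^N\langle1,\eta\rangle=\langle F(u),\eta\rangle$ and $F\le K-|F|$, we
obtain
\[
 \Pgen^NV=-2\Dir+\big\langle(2u+\beta-\kappa)F(u),\eta\big\rangle
 +2\theta\kappa\langle1,\eta\rangle\ \le\ cV-\Dir-J .
\]
Consequently
\[
 S_t=e^{-ct}V(\eta^N_t)+\int_0^te^{-cs}\big(\Dir(\eta^N_s)+J(\eta^N_s)\big)ds
\]
is a nonnegative supermartingale. From
$p_{\epsilon^2/2}\le2^{d/2}p_{\epsilon^2}$ we get $H\le2^d\|u\|_2^2$, so
$\IE[S_0]$ is bounded in $N$. As $Z^N_T\le2e^{cT}\sup_{t\le T}S_t$, the first
claim follows from the maximal inequality for $S$. By~\eqref{eq:bracket} and
$\IE[S_t]\le\IE[S_0]$,
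\[
 \IE\langle M^N(f)\rangle_T\le\frac{\|f\|_\infty^2}N\,
 \IE\int_0^T\big(2\theta\langle1,\eta^N_t\rangle+J(\eta^N_t)\big)dt
 \le\frac{\|f\|_\infty^2}N(2\theta T+1)e^{cT}\IE[S_0],
\]
and Doob's inequality gives the second. Finally,
$\theta/N=O(\epsilon^d)\to0$.
\end{proof}

The Dirichlet form $\Dir$ bounds the cost of measuring density with a wider
kernel.

\begin{lemma}\label{lem:replace}
For every $\eta\in\measures$ and every $\delta\ge1/\theta$,
\[
 \big\langle|u-P_\delta u|,\eta\big\rangle\le\sqrt{\delta\,\Dir(\eta)H(\eta)} .
\]
\end{lemma}

\begin{proof}
Since $u-P_\delta u=P_{\epsilon^2/2}(v-P_\delta v)$,
\[
 \big\langle|u-P_\delta u|,\eta\big\rangle
 \le\big\langle P_{\epsilon^2/2}|v-P_\delta v|,\eta\big\rangle
 =\int|v-P_\delta v|\,v\,dx\le\|v-P_\delta v\|_2\,\|v\|_2 .
\]
For $a\ge0$ the ratio $(1-e^{-\delta a})/\delta$ is nonincreasing in $\delta$,
so $(1-e^{-\delta a})^2\le1-e^{-\delta a}\le\delta\theta(1-e^{-a/\theta})$.
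Taking $a=|k|^2/2$ and comparing with~\eqref{eq:fourier} gives
$\|v-P_\delta v\|_2^2\le\delta\,\Dir(\eta)$.
\end{proof}

\subsection{Tightness}

A sequence of c\`adl\`ag processes is \emph{$C$-tight} if it is tight and its
limit points have continuous paths. We use the following standard criterion
\citep[Theorem~II.4.1]{Perkins}. A sequence of c\`adl\`ag $\measures$-valued
processes $\eta^N$ is $C$-tight if
\begin{enumerate}
\item[(i)] for all $T,a>0$ there is a compact $B\subset\IR^d$ with
 $\sup_N\IP\{\sup_{t\le T}\eta^N_t(B^c)>a\}<a$; and
\item[(ii)] for each $f\in C_b^\infty$, the real-valued processes
 $\langle f,\eta^N\rangle$ are $C$-tight.
\end{enumerate}

\begin{lemma}\label{lem:tight}
The sequence $\eta^N$ is $C$-tight.
\end{lemma}

\begin{proof}
Let $\chi_n(x)=1-e^{-|x|^2/n^2}+n^{-2}$. Then
$\frac12\Delta\chi_n\le d/n^2$, so~\eqref{eq:L} gives
$\Lgen^\theta\chi_n\le d/n^2\le d\chi_n$. By~\eqref{eq:semimart},
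$e^{-(K+d)t}\langle\chi_n,\eta^N_t\rangle$ is a nonnegative supermartingale.
As $\chi_n(x)\ge1/2$ for $|x|>n$,
\[
 \IP\Big\{\sup_{t\le T}\eta^N_t(\{|x|>n\})>a\Big\}
 \le\frac2a\,e^{(K+d)T}\,\IE\langle\chi_n,\eta^N_0\rangle .
\]
The initial states are tight and have bounded mass, and $\chi_n\downarrow0$,
so the right side tends to zero as $n\to\infty$, uniformly in $N$. This
proves~(i).

For $R>0$ we have $|F(m)|\le C_R+m|F(m)|/R$, where $C_R=\sup_{[0,R]}|F|$.
Hence, by~\eqref{eq:semimart}, for $s\le t\le T$,
\[
 |\langle f,\eta^N_t\rangle-\langle f,\eta^N_s\rangle|
 \le\Big(\big(\|\Delta f\|_\infty+C_R\|f\|_\infty\big)(t-s)
 +\frac{\|f\|_\infty}R\Big)Z^N_T+2\sup_{[0,T]}|M^N(f)| .
\]
By Lemma~\ref{lem:energy}, the supremum of the right side over $t-s\le\tau$
tends to zero in probability when we let $N\to\infty$, then $\tau\to0$, and
then $R\to\infty$. Since $\langle f,\eta^N_0\rangle$ is bounded, this control
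of the modulus of continuity proves~(ii).
\end{proof}

\subsection{Identifying the limit}

\begin{lemma}\label{lem:identify}
Every limit point $\eta$ of $\eta^N$ is almost surely of the form
$\eta_t=\varphi_t(x)dx$, with $\varphi$ a weak solution of~\eqref{eq:pde}.
\end{lemma}

\begin{proof}
Fix $T$ and $f\in C_b^\infty$. Both $Z^N_T$ and $M^N(f)$ are functions of the
path of $\eta^N$. By Skorokhod's representation theorem and
Lemmas~\ref{lem:energy} and~\ref{lem:tight}, we may therefore suppose that,
along a subsequence, $\eta^N\to\eta$ and $M^N(f)\to0$ uniformly on $[0,T]$,
almost surely. Along this subsequence, Fatou's lemma gives
$\IP\{\liminf Z^N_T>\lambda\}\le C_T/\lambda$. So, for almost every outcome,
there are a finite $z$ and a further subsequence along which $Z^N_T\le z$. We
fix such an outcome and subsequence, and argue deterministically.

For each $t\le T$, the functions $v^N_t=P_{\epsilon^2/2}\eta^N_t$ satisfy
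$\|v^N_t\|_2^2\le z$, and $v^N_t(x)dx\to\eta_t$. Thus $\eta_t$ has a density
$\varphi_t\in L^2$. The version $\varphi_t=\liminf_nP_{1/n}\eta_t$ is jointly
measurable.

We claim that, for $G$ bounded and Lipschitz, $g\in C_b^\infty$ and $t\le T$,
\begin{equation}\label{eq:claim}
 \int_0^t\big\langle gG(u^N_s),\eta^N_s\big\rangle ds
 \longrightarrow\int_0^t\!\int gG(\varphi_s)\varphi_s\,dx\,ds .
\end{equation}
Fix $\delta>0$. Once $\theta\ge1/\delta$, Lemma~\ref{lem:replace} and
Cauchy--Schwarz in time show that replacing $u^N_s$ by $P_\delta u^N_s$
changes the left side by at most
$\|g\|_\infty\operatorname{Lip}(G)\,z\sqrt{\delta T}$. For each $s$, the
functions $P_\delta u^N_s=P_{\delta+\epsilon^2}\eta^N_s$ are Lipschitz,
uniformly in $N$, and converge pointwise to $P_\delta\varphi_s$. They
therefore converge locally uniformly. Since $\eta^N_s\to\eta_s$ and $gG$ is
bounded, it follows that
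\[
 \int_0^t\big\langle gG(P_\delta u^N_s),\eta^N_s\big\rangle ds
 \longrightarrow\int_0^t\!\int gG(P_\delta\varphi_s)\varphi_s\,dx\,ds .
\]
Now let $\delta\to0$. As $P_\delta\varphi_s\to\varphi_s$ almost everywhere,
dominated convergence proves~\eqref{eq:claim}.

To pass from $G$ to $F$, let $\zeta_R(m)=\min\{1,(R+1-m)_+\}$. Taking $g=1$
and $G(m)=(1+m)|F(m)|\zeta_R(m)$ in~\eqref{eq:claim}, and letting
$R\to\infty$, we see that the limit inherits the bound on $J$:
\[
 \int_0^T\!\int(1+\varphi_s)|F(\varphi_s)|\varphi_s\,dx\,ds\le z .
\]
In particular $\varphi F(\varphi)$ is integrable. Since
$|F(m)-F(m)\zeta_R(m)|\le m|F(m)|/R$, changing $G$ from $F\zeta_R$ to $F$
alters each side of~\eqref{eq:claim} by at most $\|g\|_\infty z/R$.
So~\eqref{eq:claim} holds for $G=F$ too. Letting $N\to\infty$
in~\eqref{eq:semimart} now gives~\eqref{eq:weak} for all $t\le T$.

Almost surely this holds for all integers $T$ and all $f$ in a countable
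subset of $C_c^\infty$ that is dense for the norm
$\|f\|_\infty+\|\Delta f\|_\infty$. It then holds for all $f\in C_c^\infty$,
and, by a smooth cut-off and dominated convergence, for all
$f\in C_b^\infty$.
\end{proof}

\subsection{Uniqueness and conclusion}

\begin{lemma}\label{lem:unique}
Two weak solutions $\varphi,\psi$ of~\eqref{eq:pde} with $\varphi_0=\psi_0$
coincide.
\end{lemma}

\begin{proof}
The polynomial $mF(m)$ is linear or has negative leading coefficient, so its
derivative is bounded above on $[0,\infty)$, say by $\Lambda\ge0$. Thus
$w=\varphi-\psi$ and $h=\varphi F(\varphi)-\psi F(\psi)$ satisfy
$\sgn(w)h\le\Lambda|w|$. Put $w^\delta=P_\delta w$. Taking
$f=p_\delta(x-\cdot)$ in~\eqref{eq:weak} shows that $w^\delta_t(x)$ is
absolutely continuous in $t$, with derivative
$\frac12\Delta w^\delta_t(x)+P_\delta h_t(x)$. Hence
\[
 \|w^\delta_t\|_1=\int_0^t\!\int\sgn(w^\delta_s)
 \big(\tfrac12\Delta w^\delta_s+P_\delta h_s\big)dx\,ds .
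\]
The Laplacian makes a nonpositive contribution. Indeed,
$(P_\tau w^\delta_s-w^\delta_s)/\tau\to\frac12\Delta w^\delta_s$ in $L^1$ as
$\tau\to0$, and
\[
 \int\sgn(w^\delta_s)(P_\tau w^\delta_s-w^\delta_s)\,dx
 \le\|P_\tau w^\delta_s\|_1-\|w^\delta_s\|_1\le0 .
\]
As $\delta\to0$ we have $P_\delta h\to h$ in $L^1$, and
$\sgn(w^\delta)h\to\sgn(w)h$ almost everywhere, because $h=0$ wherever $w=0$.
Therefore $\|w_t\|_1\le\Lambda\int_0^t\|w_s\|_1ds$, and Gronwall's inequality
gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:tight} and~\ref{lem:identify}, the sequence $\eta^N$ is
tight, and each limit point is a weak solution whose initial state has the law
of $\eta_0$. Any two limit points can be coupled so as to start from the same
state, and then agree by Lemma~\ref{lem:unique}. So $\eta^N$ converges as
claimed. Finally, if $f$ is bounded with Lipschitz constant one, then
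$\|P_{\epsilon^2}f-f\|_\infty\le\epsilon\sqrt d$. The bounded Lipschitz
distance between $\eta^N_t$ and $\rho_\epsilon*\eta^N_t(x)dx$ is thus at most
$\epsilon\sqrt d\,Z^N_T$ for all $t\le T$. This tends to zero in probability,
so the two processes have the same limit.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:energy}--\ref{lem:identify} use only that $F$ is locally
Lipschitz and bounded above. For any such $F$, then, the processes are tight
and all their limit points solve~\eqref{eq:pde}. Lemma~\ref{lem:unique} uses
only an upper bound on the derivative of $mF(m)$.
\end{remark}

\appendix

\section{Fixed interaction kernels}

For completeness we treat the limit with fixed kernels in the general model of
\citet{EKLRT}, and the motion of a lineage in that limit. We claim no novelty
for the methods here. The first argument is the usual martingale problem
approach, as in that paper and in \citet{FM}, shortened by a supermartingale
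bound and by stopping. The second uses neutral labels, as in \citet{HN},
\citet{RGHK} and \citet{FGP}. We do not reprove the lookdown construction,
which retains more information than the motion of one lineage.

\subsection{The population process}

Write $\gamma(x,\eta)=\gamma(x,\rho_\gamma*\eta(x))$, and likewise for $r$ and
$F$, with kernels that no longer depend on $N$. An individual at $x$ produces
juveniles at rate $\theta\gamma(x,\eta)$. Each lands at a point $y$ drawn from
the Gaussian law $q_\theta(x,dy)$ with mean $x+b(x)/\theta$ and covariance
$\mathbf C(x)/\theta$, and survives with probability $r(y,\eta)$. The death
rate is $\theta r\gamma-F$, assumed nonnegative. With
$\DG=\frac12\sum_{ij}\mathbf C_{ij}\partial_i\partial_j+b\cdot\nabla$, set
\begin{align}
 A^\theta_\eta f(x)&=\theta\gamma(x,\eta)\int\big(r(y,\eta)f(y)-r(x,\eta)f(x)\big)
   q_\theta(x,dy)+F(x,\eta)f(x),\label{eq:Atheta}\\
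 A_\eta f(x)&=\gamma(x,\eta)\DG\big(r(\cdot,\eta)f\big)(x)+F(x,\eta)f(x).\notag
\end{align}

\begin{assumptions}\label{ass}
The coefficients $b$, $\mathbf C$ and $\gamma\ge0$ are bounded and continuous.
The function $r$ takes values in $[0,1]$ and belongs to $C^2_b$. The function
$F$ is continuous, bounded above, and bounded on $\IR^d\times[0,m]$ for each
$m$. The kernels are nonnegative, bounded and continuous, and
$\rho_r\in C_b^2$. For $f\in C^2_b$, the first term in~\eqref{eq:Atheta} has
modulus at most $C_f(1+|f(x)|)$, where $C_f$ depends only on a bound for the
first two derivatives of $f$.
\end{assumptions}

These are taken from Assumptions~2.8 of \citet{EKLRT}, except that we have
spelled out the continuity, and the bounds on the kernels, that are used in
passing to the limit.

\begin{theorem}\label{thm:nonlocal}
Let Assumptions~\ref{ass} hold, with $\theta\to\infty$ and
$\theta/N\to\alpha<\infty$. Suppose that $\langle1+f_0,\eta^N_0\rangle\le C$
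for some $f_0\ge0$ that has bounded first and second derivatives and tends to
infinity at infinity. Then $\eta^N$ is $C$-tight. For every limit point $\eta$
and every $f\in C_b^\infty$,
\[
 M_t(f)=\langle f,\eta_t\rangle-\langle f,\eta_0\rangle
 -\int_0^t\langle A_{\eta_s}f,\eta_s\rangle ds
\]
is a martingale with angle bracket process
$2\alpha\int_0^t\langle\gamma rf^2,\eta_s\rangle ds$. In particular, if
$\alpha=0$ then $\eta$ is a weak solution of the deterministic equation
$\partial_t\varphi=r\DG^*(\gamma\varphi)+F\varphi$.
\end{theorem}

\begin{proof}
Define $M^N(f)$ in the same way from $\eta^N$ and $A^\theta$. It is a
martingale, and summing squared jumps against their rates gives
\[
 \langle M^N(f)\rangle_t=\int_0^t\Big\langle\frac{2\theta}N\gamma rf^2
 +\frac1N\big(A^\theta_{\eta^N_s}(f^2)-2Ff^2\big),\eta^N_s\Big\rangle ds .
\]
The functions $f_n=1+n(1-e^{-f_0/n})\ge1$ have first and second derivatives
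bounded uniformly in $n$. So $A^\theta_\eta f_n\le cf_n$ for a single constant
$c\ge0$, and $e^{-ct}\langle f_n,\eta^N_t\rangle$ is a supermartingale. Since
$f_n\uparrow1+f_0$,
\begin{equation}\label{eq:contain}
 \IE\langle1,\eta^N_t\rangle\le Ce^{ct},\qquad
 \IP\Big\{\sup_{t\le T}\langle1+f_0,\eta^N_t\rangle>\lambda\Big\}
 \le\frac{Ce^{cT}}\lambda .
\end{equation}
This gives condition~(i) for tightness. For $\lambda>C$, let
$\sigma^N_\lambda$ be the first time that the total mass exceeds $\lambda$.
Until then the local densities are bounded, and so the integrands in the drift
and the bracket are bounded uniformly in $N$. The process
$\langle f,\eta^N\rangle$ stopped at $\sigma^N_\lambda$ is bounded, its jumps
are at most $\|f\|_\infty/N$, and its increment over a time $\tau\le1$
following any bounded stopping time has second moment $O(\tau)$. These
properties imply $C$-tightness \citep{Aldous}. Letting $\lambda\to\infty$ and
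using~\eqref{eq:contain} gives~(ii).

If $\mu_N\to\mu$ in $\measures$ and $x_N\to x$, then
$\rho*\mu_N(x_N)\to\rho*\mu(x)$ for every bounded continuous $\rho$. Apply
this to the three kernels and to the first two derivatives of $\rho_r$.
Taylor's formula and dominated convergence then give
\begin{equation}\label{eq:Aconv}
 A^\theta_{\mu_N}f(x_N)\to A_\mu f(x),\qquad
 \sup_N\|A^\theta_{\mu_N}f\|_\infty<\infty .
\end{equation}
Realise a convergent subsequence as an almost surely convergent one.
By~\eqref{eq:Aconv}, $M^N(f)$ and its bracket converge locally uniformly to
$M(f)$ and the stated bracket. For all but countably many $\lambda$, the times
$\sigma^N_\lambda$ converge almost surely to the corresponding time for
$\eta$. When stopped at these times, the martingales $M^N(f)$ and
$M^N(f)^2-\langle M^N(f)\rangle$ are uniformly bounded on $[0,T]$, so their
limits are martingales. Thus $M(f)$ is a local martingale with the stated
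bracket. That bracket has finite mean by~\eqref{eq:contain} and Fatou's lemma,
so $M(f)$ is a martingale.
\end{proof}

\subsection{Ancestral lineages}

Fix $s\ge0$ and a continuous $g:\IR^d\to[0,1]$. Label an individual at $x$ at
time $s$ with the number $g(x)$, and let offspring inherit their parent's
label. For $t\ge s$, obtain $\nu^N_t$ from $\eta^N_t$ by multiplying the mass
of each individual by its label. If we sample an individual at time $t$ with
probability proportional to $f\ge0$, then
$\langle f,\nu^N_t\rangle/\langle f,\eta^N_t\rangle$ is the mean value of $g$
at the location of its ancestor at time $s$. In the limit, then,
$h_t=d\nu_t/d\eta_t$ is the transition operator of the lineage, from time $t$
back to time $s$, applied to $g$.

\begin{theorem}\label{thm:lineages}
Under the hypotheses of Theorem~\ref{thm:nonlocal} with $\alpha=0$, the pairs
$(\eta^N_t,\nu^N_t)_{t\ge s}$ are $C$-tight. Every limit point has
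$\nu_t=h_t\eta_t$ with $0\le h_t\le1$, and, for $f\in C_b^\infty$,
\begin{equation}\label{eq:tracer}
 \langle fh_t,\eta_t\rangle=\langle fg,\eta_s\rangle
 +\int_s^t\langle h_\tau A_{\eta_\tau}f,\eta_\tau\rangle d\tau .
\end{equation}
\end{theorem}

\begin{proof}
Labels do not affect the rates, so $\langle f,\nu^N_t\rangle$ has drift
$\langle A^\theta_{\eta^N_t}f,\nu^N_t\rangle$. As labels lie in $[0,1]$, we
have $\nu^N_t\le\eta^N_t$, and the bracket of the martingale part grows no
faster than that of $M^N(f)$. The proof of tightness above therefore applies
to $\nu^N$. Since $\alpha=0$, the stopped brackets tend to zero, and so the
martingale part vanishes in probability. Now~\eqref{eq:Aconv} lets us pass to
the limit in the drift, and the relations $\nu^N_t\le\eta^N_t$ and
$\nu^N_s=g\eta^N_s$ pass to the limit as well.
\end{proof}

When $\eta_t=\varphi_t(x)dx$, equation~\eqref{eq:tracer} is the weak form of
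$\partial_t(\varphi h)=r\DG^*(\gamma\varphi h)+F\varphi h$. Wherever these
functions and the coefficients are smooth and $\gamma\varphi>0$, subtracting
$h$ times the equation for $\varphi$ leaves
\begin{align*}
 \partial_th&=\frac r\varphi\big[\DG^*(\gamma\varphi h)-h\DG^*(\gamma\varphi)\big]\\
 &=r\gamma\Big[\frac12\sum_{ij}\mathbf C_{ij}\partial_i\partial_jh
 +\sum_j\Big(\sum_i\mathbf C_{ij}\partial_i\log(\gamma\varphi)
 +\sum_i\partial_i\mathbf C_{ij}-b_j\Big)\partial_jh\Big].
\end{align*}
The operator on the right is the lineage generator found by \citet{EKLRT}. As
in that paper, without regularity of $\varphi$ it is to be understood weakly,
here through~\eqref{eq:tracer}.

\end{document}
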